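\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{(-\Delta)^{s}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1)} {\sl #2}}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\begin{document}

\title[Continuity of the enthalpy in the fractional Stefan problem]{On the continuity of the enthalpy in the two-phase fractional Stefan problem}
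\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the classical Stefan problem the enthalpy jumps across the moving front. When the diffusion is given by $(-\Delta)^s$, selfsimilar examples suggest a better behaviour. For general two-phase solutions, however, only the temperature was known to be continuous, with a modulus of logarithmic type.

We determine for which $s$ Lipschitz data produce a continuous enthalpy. We first prove, for every $s\in(0,1)$, that H\"older continuity propagates in any region where only one phase is present. Then we turn to two phases. For $s\le 1/2$, in every dimension and for arbitrary conductivities, the enthalpy and the temperature are locally H\"older continuous for all times. If $s<1/2$, the estimate is uniform in time and in the nonlinearity, and its exponent $1-2s$ is optimal in that generality. Finally, we show that the threshold is sharp: for every $s>1/2$ there are smooth data whose mushy region collapses to a sharp interface in finite time.
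\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the regularity of solutions of the {\sc fractional Stefan problem}. Suppose that the water and the ice are initially separated by a layer of intermediate states, the {\sc mushy region}. We want to know whether they stay separated, or whether the evolution can create a {\sc sharp interface}.

The problem reads
\begin{equation}\label{eq:P}
\partial_t h+\FL\Phi(h)=0\quad\text{in }\R^N\times(0,\infty),\qquad h(\cdot,0)=h_0\in L^\infty(\R^N),
\end{equation}
with $N\ge1$ and $s\in(0,1)$. Here $h$ is the {\sl enthalpy} and $u:=\Phi(h)$ the {\sl temperature}. Writing $a_\pm=\max\{\pm a,0\}$, the one-phase and two-phase nonlinearities are
\begin{gather}
\Phi(h)=k_1(h-L)_+,\tag{1-Ph}\label{1ph}\\
\Phi(h)=k_1(h-L)_+-k_2h_-,\tag{2-Ph}\label{2ph}
\end{gather}
where $L>0$ is the latent heat and $k_1,k_2>0$ are the conductivities. The water is the set $\{h\ge L\}$, the ice is $\{h\le0\}$, and the mushy region is $\{0<h<L\}$. Since $\Phi$ is flat on $[0,L]$, the equation does not smooth out the enthalpy. What can be asked is whether it preserves the regularity of the data. Our answer, for bounded Lipschitz data, is the following.
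\begin{enumerate}[$\bullet$]
\item If $s\le1/2$, then $h$ and $u$ are locally H\"older continuous in $\R^N\times[0,\infty)$, whatever the values of $N,L,k_1,k_2$.
\item If $s>1/2$, this is false for the two-phase problem. There are smooth data for which $h$ develops a jump of size $L$ in finite time.
\item For every $s$, H\"older continuity can only be lost where the two phases touch. In particular, it is never lost in the one-phase problem.
\end{enumerate}
There is a heuristic reason for the value $1/2$. A space derivative of $h$ evolves like the density of a $2s$-stable process which stops while it is in the mushy region. A jump of $h$ is a concentration of that density on a hypersurface, and the process hits hypersurfaces only when $s>1/2$.

The continuity of the temperature in \eqref{eq:P} was proved by Athanasopoulos and Caffarelli \cite{AC}, extending the local result \cite{CE}. Moduli of logarithmic type appear in \cite{ACM}, and in \cite{KLP} for degenerate operators. Del Teso, Endal and V\'azquez \cite{dTEV1} discovered that the one-phase selfsimilar solution has a continuous enthalpy, and Llorca and V\'azquez \cite{LV} have analysed its fine regularity. Our starting point is \cite{dTEV2}, which constructs two-phase selfsimilar solutions with a stationary sharp interface and, for $s=1/2$, with a mushy region. That paper leaves open the regularity of general solutions and the case $k_1\neq k_2$.

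For one phase, an integration in time leads to the parabolic fractional obstacle problem, studied for globally smooth obstacles in \cite{CF,RT}. Chu, Kim, Kim and Nam \cite{CKKN} observed that this gives a continuous enthalpy when the data are smooth enough, and they pointed out that a local version was missing. This reduction is not available for two phases, because a point may melt and freeze many times. For that case we know of no earlier result giving continuity of $h$, or H\"older continuity of $u$ in every dimension.

\textbf{Organization of the paper.} Section \ref{sec:common} contains the basic theory and the Kato inequalities on which all our proofs rest.

In Section \ref{sec:one} we study regions where the temperature has one sign. Theorem \ref{thm:one} shows that H\"older continuity propagates there for every $s$, with no assumption on the solution elsewhere except boundedness.

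The two-phase problem occupies the rest of the paper. Theorem \ref{thm:sub} in Section \ref{sec:sub} covers $s<1/2$. It follows from a monotone quantity which compares the solution with its mirror image, and it holds for any nondecreasing, locally Lipschitz $\Phi$. Theorem \ref{thm:crit} in Section \ref{sec:crit} covers $s=1/2$. There the monotone quantities are scale invariant, and we have to rule out their concentration at a point.

In Section \ref{sec:super}, Theorem \ref{thm:super} shows that sharp interfaces do form when $s>1/2$. The same computation gives the optimality of the exponent in Theorem \ref{thm:sub}. We end with some comments and open problems.

\section{Common theory and tools}\label{sec:common}

Unless a particular nonlinearity is specified, we only assume that
\begin{equation}\tag{A$_\Phi$}\label{APhi}
\Phi:\R\to\R\quad\text{is nondecreasing and locally Lipschitz.}
\end{equation}
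We write $\LL=\FL$. Its kernel is $K=K_0$, where
\[
K_r(x):=c_{N,s}\,(r^2+|x|^2)^{-\frac{N+2s}{2}},\qquad r\ge0 .
\]
Convolutions act on the space variable, and $h(t)$ stands for $h(\cdot,t)$. We denote the H\"older seminorm by $[\,\cdot\,]_\alpha$, and $C^\alpha$ with $\alpha=1$ means Lipschitz.

\begin{definition}[Very weak solution]
A bounded function $h$ is a solution of \eqref{eq:P} if
\[
\int_0^\infty\!\!\int_{\R^N}\big(h\,\partial_t\psi-\Phi(h)\,\LL\psi\big)\dd x\dd t+\int_{\R^N}h_0\,\psi(\cdot,0)\dd x=0
\quad\text{for all }\psi\in C_c^\infty(\R^N\times[0,\infty)).
\]
\end{definition}

\begin{theorem}[\cite{GMP}]\label{thm:uniq}
Under \eqref{APhi}, problem \eqref{eq:P} has exactly one solution for each $h_0\in L^\infty(\R^N)$.
\end{theorem}

A solution in $\R^N$ is also a solution in higher dimension, constant in the new variables; see \cite[Section 3.1]{dTEV1}.

\subsection{Linear facts}
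We fix a smooth radial mollifier $\eta\ge0$, supported in $B_2$ and positive on $\overline{B_1}$, and put $\eta_r=r^{-N}\eta(\cdot/r)$. Then $|\LL\eta_r|\le CK_r$. The fractional heat kernel $\PP_t$ is radially decreasing and satisfies (see \cite{BG,VPQR})
\begin{equation}\label{eq:heat}
\PP_t\asymp t\,K_{t^{1/(2s)}},\qquad t^{\frac1{2s}}|\nabla\PP_t|+t\,|\partial_t\PP_t|+t^{1+\frac1{2s}}|\nabla\partial_t\PP_t|\le C\,\PP_t .
\end{equation}
We write $P_r(x)=c_N\,r(r^2+|x|^2)^{-(N+1)/2}$ for the Poisson kernel. When $s=1/2$, we have $P_r=\PP_r=rK_r$.

If $W\ge0$ is bounded, vanishes outside $B_r$, and satisfies $\LL W\le a$ in $\mathcal D'(B_{r/2})$ for a constant $a\ge0$, then
\begin{equation}\label{eq:locbdd}
W\le C\Big(r^{-N}\int W+a\,r^{2s}\Big)\quad\text{a.e. in }B_{r/4}.
\end{equation}
This standard bound follows by mollifying $W$ and averaging the Riesz mean value inequality over radii between $r/16$ and $r/8$.

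Finally, for a unit vector $e$ and $r>0$, there is $\gamma=\gamma(N,s)>0$ such that
\begin{equation}\label{eq:bubble}
\psi_r(x):=\frac{x\cdot e}{(r^2+|x|^2)^{\frac{N+2-2s}{2}}}\qquad\text{satisfies}\qquad
\LL\psi_r(x)=\frac{\gamma\,r^{2s}\,x\cdot e}{(r^2+|x|^2)^{\frac{N+2+2s}{2}}}.
\end{equation}
For $N>2s$ this is the derivative of the equation satisfied by the Sobolev extremal $(r^2+|x|^2)^{-(N-2s)/2}$, see \cite{Lieb}. In all cases it follows from that equation in dimension $N+2$ by Bochner's relation, see \cite{DKK}.

\subsection{Kato inequalities}
We call $\psi$ {\sl admissible} if $\psi\in C^\infty(\R^N)\cap W^{2,1}(\R^N)$. Given an open half-space $\Pi$, we let $x^*$ be the reflection of $x$ in $\partial\Pi$, and $f^*(x):=f(x^*)$. Part (a) below is the well-known weighted $L^1$-contraction, cf.\ \cite{EJ}. Parts (b) and (d) rely on the positivity that underlies the antisymmetric maximum principle \cite{JW}.

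\begin{proposition}\label{prop:kato}
Assume \eqref{APhi}, and let $h,\hat h$ be solutions with temperatures $u,\hat u$. Then $h\in C([0,\infty);L^1_{\rm loc}(\R^N))$, $\|h(t)\|_\infty\le\|h_0\|_\infty$, and the comparison principle holds. Moreover, let $\psi$ be admissible. The following statements hold, the inequalities being integrated over any time interval.
\begin{enumerate}[\rm(a)]
\item \textup{(Contraction)} If $\psi\ge0$, then
\[
\frac{\dd}{\dd t}\int|h-\hat h|\,\psi+\int|u-\hat u|\,\LL\psi\le0 .
\]
\item \textup{(Reflection)} If $\psi^*=-\psi$ and $\psi\ge0$ in $\Pi$, then
\[
\frac{\dd}{\dd t}\int_\Pi|h-h^*|\,\psi+\int_\Pi|u-u^*|\,\LL\psi\le0 .
\]
\item \textup{(Truncation)} If $\psi\ge0$ and $\Phi(\kappa)=0$, then
\[
\frac{\dd}{\dd t}\int(h-\kappa)_\pm\,\psi+\int u_\pm\,\LL\psi\le-\int_{\{\pm(h-\kappa)>0\}}(K*u_\mp)\,\psi .
\]
\item \textup{(Odd comparison)} Let $N=1$, and let $\Phi$, $h_0$, $\hat h_0$ be odd. If $h_0\le\hat h_0$ for $x>0$, then $h\le\hat h$ for $x>0$.
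\end{enumerate}
\end{proposition}

\begin{proof}
\step{1}{Approximation.} We may assume that $\Phi$ is globally Lipschitz. Let $\LL_\veps f=\|K_\veps\|_1f-K_\veps*f$, a zero order operator as in \cite{BCQ}. Then $\LL_\veps\psi\to\LL\psi$ in $L^1$ for admissible $\psi$, and $|\LL_\veps K_1|\le CK_1$ uniformly in $\veps$. Let $h^\veps$ solve the ODE $\partial_th^\veps=-\LL_\veps u^\veps$, $u^\veps=\Phi(h^\veps)$, in $L^\infty(\R^N)$ with datum $h_0$. As $\Phi$ is nondecreasing and $K_\veps\geq0$,
\begin{equation}\label{eq:katoeps}
\partial_t(h^\veps-\hat h^\veps)_++\LL_\veps(u^\veps-\hat u^\veps)_+\le0\quad\text{a.e.}
\end{equation}
Hence $\int(h^\veps-\hat h^\veps)_+K_1\le e^{Ct}\int(h_0-\hat h_0)_+K_1$. This gives comparison, the $L^\infty$ bound, and the equicontinuity of space translations in $L^1_{\rm loc}$. Since also $|\partial_t\eta_r*h^\veps|\le Cr^{-2s}$, the family $h^\veps$ is precompact in $C([0,T];L^1_{\rm loc})$ for every $T$. Every limit solves \eqref{eq:P}, so $h^\veps\to h$ by Theorem \ref{thm:uniq}. Now (a) follows from \eqref{eq:katoeps}.

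\step{2}{Odd functions.} If $z^*=-z$ and $x\in\Pi$, then
\[
\LL_\veps z(x)=\|K_\veps\|_1z(x)-\int_\Pi J(x,y)z(y)\dd y,\qquad J(x,y):=K_\veps(x-y)-K_\veps(x-y^*).
\]
The kernel $J$ is symmetric and nonnegative on $\Pi\times\Pi$. For $d=h^\veps-(h^\veps)^*$ and $z=u^\veps-(u^\veps)^*$ we have $z\sign d=|z|$. Therefore $\partial_t|d|\le-\|K_\veps\|_1|z|+\int_\Pi J(\cdot,y)|z(y)|\dd y$ in $\Pi$. Multiplying by $\psi$, integrating, and letting $\veps\to0$, we get (b). In case (d), the same formula with $d=h^\veps-\hat h^\veps$ gives $\partial_td_+\le C_\veps\|d_+\|_{L^\infty(\Pi)}$ in $\Pi=(0,\infty)$, so $d_+=0$ there.

\step{3}{Truncation.} On $\{h^\veps<\kappa\}$ we have $\LL_\veps u^\veps_+=-K_\veps*u^\veps_+$, and outside this set $\LL_\veps u_-^\veps\le0$. Thus
\[
\partial_t(h^\veps-\kappa)_-=\one_{\{h^\veps<\kappa\}}\LL_\veps u^\veps\le-\LL_\veps u^\veps_--\one_{\{h^\veps<\kappa\}}K_\veps*u^\veps_+ .
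\]
Fatou's lemma gives (c) with the lower sign. The other sign is symmetric.
\end{proof}

For the Stefan nonlinearities, (c) with $\kappa=L$ and $\kappa=0$ says that $u_+$ and $u_-$ are bounded subsolutions of fractional heat equations. Consequently,
\begin{equation}\label{eq:subcal}
u_+(t)\le\PP_{k_1(t-t')}*u_+(t'),\qquad u_-(t)\le\PP_{k_2(t-t')}*u_-(t')\qquad\text{for }0\le t'<t,
\end{equation}
the second inequality being relevant only for \eqref{2ph}.

\begin{remark}\label{rem:time}
Since $|\partial_t\eta_r*h|\le Cr^{-2s}$, a local $C^\alpha$ bound in space that is uniform in time gives $|h(x,t)-h(x,t')|\le C(r^\alpha+|t-t'|r^{-2s})$ for small $r$. So H\"older continuity in time is automatic, and we only estimate the regularity in space.
\end{remark}

\section{Regularity in one-phase regions}\label{sec:one}

The following result is local. The solution may be rough outside $\Omega$, and the other phase may be present there.

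\begin{theorem}\label{thm:one}
Let $s\in(0,1)$. There is $\alpha_0=\alpha_0(N,s)\in(0,s]$ with the following property. Assume \eqref{1ph} or \eqref{2ph}, and let $\Omega\subset\R^N$ be open, $0<T<\infty$ and $0<\alpha\le\alpha_0$. Suppose that $h_0\in L^\infty(\R^N)\cap C^\alpha_{\rm loc}(\Omega)$, and that either $u\ge0$ a.e.\ or $u\le0$ a.e.\ in $\Omega\times(0,T)$. Then
\[
\sup_{0\le t\le T}\|h(t)\|_{C^\alpha(\Omega')}<\infty\qquad\text{for every }\Omega'\Subset\Omega .
\]
\end{theorem}

We work with time integrals of the temperature, as in the Duvaut transform \cite{Duv}. Distant ice can refreeze the water, so there is no monotonicity in time. We therefore let the lower limit of integration depend on the point and on the scale.

\subsection{Setting}
The change $h\mapsto L-h$ exchanges the phases, so we assume $u\ge0$. By scaling we assume $\overline{B_3}\subset\Omega$ and $k_1=1$. In this section we also subtract $L$ from $h$. We put
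\[
v:=u_+=h_+,\qquad m:=h_-,\qquad f:=-K*u_-\quad\text{in }B_2\times[0,T].
\]
Here $v$ is defined in the whole space, and $f$ is bounded and Lipschitz in $x$, since $u_-=0$ in $B_3$. To treat the initial datum as a source, we set $v=0$, $f=h_0$, $h=(1+t)h_0$ and $m=h_-$ for $-1\le t<0$. For $t\in[-1,T]$, let
\[
w_t:=\int_t^Tv(\cdot,t')\dd t',\qquad b_t:=\int_t^Tf(\cdot,t')\dd t' .
\]
Let $\alpha\le s$. Fix $M>0$ which bounds $w_t$ in $\R^N$, and $|f|$, $[h_0]_\alpha$, $[b_t]_\alpha$ in $B_2$, for all $t$. The same $M$ can be used for all smaller values of $T$. The equation and Proposition \ref{prop:kato}(c) give, in the sense of distributions in $B_2$,
\begin{gather}
h(T)-h(t)=b_t-\LL w_t,\label{eq:int}\\
\partial_tm\le g:=M\,\one_{\{m=0\}}-(f+K*v)\,\one_{\{m>0\}},\qquad g\in L^1_{\rm loc}.\label{eq:m}
\end{gather}
For $x\in B_2$ we define
\begin{gather*}
\phi_r(x,t):=K_r*w_t(x)+b_t(x)\quad(r\ge0),\qquad \ell_r(x,t):=\min_{t\le t'\le T}\phi_r(x,t')\quad(r>0),\\
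E_r(x,t):=\int\frac{r\,w_t(x+z)}{(r+|z|)^{N+2s+1}}\dd z .
\end{gather*}
One may think of $\phi_r(x,t)$ as the heat that reaches $x$ after time $t$ from distances larger than $r$. It is nonincreasing in $r$, continuous in $t$ if $r>0$, and zero for $t=T$. The quantity $E_r$ is nonincreasing in $t$ and controls the oscillation of $\phi_r$. Indeed, for $|y-x|\le r$,
\begin{equation}\label{eq:osc}
|\phi_r(y,t)-\phi_r(x,t)|\le CE_r(x,t)+Mr^\alpha,\qquad E_r(y,t)\le CE_r(x,t).
\end{equation}
In this section $C$ depends only on $N$ and $s$, and $C_\alpha$ may also depend on $\alpha$.

\subsection{Two-sided bounds for the latent heat}
We need a series of lemmas. The first one bounds $-m(\cdot,T)$ from below.

\begin{lemma}\label{lem:lower}
Fix $t_0\in[-1,T]$. For a.e.\ $x\in B_2$, at least one of the following holds:
\begin{enumerate}[\rm(i)]
\item $-m(x,T)\ge\phi_0(x,\tau)$ for some $\tau\in[t_0,T]$;
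\item $w_{t_0}(x)=0$ and $-m(x,T)\ge\phi_0(x,t_0)-m(x,t_0)$.
\end{enumerate}
Consequently, for every $r>0$,
\begin{align}
h(T)-h(t_0)&\ge\ell_r(\cdot,t_0)-h_+(t_0)&&\text{a.e. in }B_2,\label{eq:A1}\\
h(T)&\ge\ell_r(\cdot,t_0)&&\text{a.e. in }B_2\cap\{w_{t_0}>0\}.\label{eq:A2}
\end{align}
\end{lemma}

\begin{proof}
We use \eqref{eq:m}, the continuity of $m$ in $L^1_{\rm loc}$, and Fubini's theorem. For a.e.\ $x$, the function $t\mapsto m(x,t)-\int_{t_0}^tg(x,t')\dd t'$ is nonincreasing on a set $I_x\subset[t_0,T]$ of full measure which contains $t_0$ and $T$. If $m(x,\cdot)>0$ on $I_x$, then $v(x,\cdot)=0$ a.e.\ and (ii) holds. Otherwise, let $\tau$ be the supremum of the zeros of $m(x,\cdot)$ in $I_x$. Then $m(x,T)\le\int_\tau^Tg(x,t)\dd t=-\phi_0(x,\tau)$, which is (i). The last two claims follow from $h\ge-m$ and $\phi_0\ge\phi_r$.
\end{proof}

Next we find a time at which $\phi_r$ is almost minimal and the nearby water is almost at zero temperature.

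\begin{lemma}\label{lem:cold}
Let $x\in B_1$, $0<r\le1$, $t_0\in[-1,T]$, and assume that $\ell:=\ell_r(x,t_0)<-Mr^\alpha$. Then there is $\sigma\in[t_0,T]$ such that $\phi_r(x,\sigma)\le\ell+Mr^\alpha$ and $h(\sigma)\le CMr^\alpha$ in $B_r(x)$.
\end{lemma}

\begin{proof}
Choose $\sigma_0\in[t_0,T]$ with $\phi_r(x,\sigma_0)=\ell$. By minimality,
\begin{equation}\label{eq:min}
\int_{\sigma_0}^t(K_r*v+f)(x,t')\dd t'\le0\qquad\text{for }\sigma_0\le t\le T.
\end{equation}
If $\sigma_0<0$, this gives $h_0(x)\le0$, and we take $\sigma=\sigma_0$.

If $\sigma_0\ge0$, we take $\sigma=\sigma_0+r^{2s}$. We have $\sigma<T$, because $-M(T-\sigma_0)\le\ell<-Mr^{2s}$. Since $v\ge0$ and $f\ge-M$, we get $\phi_r(x,\sigma)\le\ell+Mr^{2s}$. By \eqref{eq:subcal} and \eqref{eq:heat},
\[
v(\sigma)\le Cr^{2s}K_r*v(x,t)\quad\text{in }B_r(x),\qquad\text{for }\sigma_0<t<\sigma_0+r^{2s}/2 .
\]
We average in $t$. As $\int_{\sigma_0}^\sigma K_r*v(x,t)\dd t\le Mr^{2s}$ by \eqref{eq:min}, we obtain $v(\sigma)\le CMr^{2s}$ in $B_r(x)$.
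\end{proof}

The main step is in the spirit of De Giorgi. If we raise $\ell$ by a multiple of the error, the error is halved at a smaller scale.

\begin{lemma}\label{lem:step}
There are $\theta\in(0,1/4)$ and $\Lambda\ge1$, depending only on $N$ and $s$, such that the following holds. Let $x\in B_1$, $0<r\le1$, $t_0\in[-1,T]$, and put $\ell:=\ell_r(x,t_0)$ and $\delta:=E_r(x,t_0)+Mr^\alpha$. If $\ell<-\Lambda\delta$, then
\begin{equation}\label{eq:mean}
\fint_{B_{r/4}(x)}\big(h(T)-\ell\big)_+\le C\delta,
\end{equation}
and there is $t_1\in[t_0,T]$ such that $E_{\theta r}(x,t_1)\le\delta/2$ and $\ell_{\theta r}(x,t_1)\le\ell+C\delta$.
\end{lemma}

\begin{proof}
All balls are centred at $x$. The constants are independent of $\theta$ and $\Lambda$ until these are chosen.

\step{1}{Estimates from time $\sigma$.} Take $\sigma$ from Lemma \ref{lem:cold}, and put $q:=h(T)-h(\sigma)-\ell$ and $W:=w_\sigma\one_{B_r}$. Then $\int W\le Cr^{N+2s}\delta$. By \eqref{eq:A1} and \eqref{eq:osc}, $q\ge-C\delta$ in $B_r$. By \eqref{eq:int},
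\[
q+\LL W=b_\sigma+K*(w_\sigma-W)-\ell\qquad\text{in }B_{r/2}.
\]
For $y\in B_{r/2}$ and $z\notin B_r$ we have $|K(y-z)-K_r(x-z)|\le Cr|x-z|^{-N-2s-1}$. Also $K_r*W(x)\le C\delta$. So the right-hand side differs from $\phi_r(x,\sigma)-\ell\in[0,\delta]$ by at most $C\delta$, and
\[
|q+\LL W|\le C\delta\qquad\text{in }B_{r/2}.
\]
This has two consequences. First, $\LL W\le C\delta$ in $B_{r/2}$, so \eqref{eq:locbdd} yields
\begin{equation}\label{eq:wsup}
w_\sigma\le Cr^{2s}\delta\qquad\text{in }B_{r/4}.
\end{equation}
Second, we test with a cutoff $\chi\in C_c^\infty(B_{r/2})$ such that $\chi\geq\one_{B_{r/4}}$ and $|\LL\chi|\le Cr^{-2s}$. Since $q\ge-C\delta$, we get $\fint_{B_{r/4}}|q|\le C\delta$. This proves \eqref{eq:mean}, because $h(\sigma)\le C\delta$ in $B_r$.

\step{2}{Later water occupies a small set.} We have $\phi_r(x,\sigma)\le\ell+\Lambda\delta<0=\phi_r(x,T)$. Let $t_1\in[\sigma,T]$ be the last time at which $\phi_r(x,\cdot)$ equals $\ell+\Lambda\delta$. Then $\ell_r(x,t_1)=\ell+\Lambda\delta$. By \eqref{eq:A2} and \eqref{eq:osc},
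\[
h(T)-\ell\ge(\Lambda-C)\delta\qquad\text{a.e. in }B_r\cap\{w_{t_1}>0\}.
\]
For large $\Lambda$, \eqref{eq:mean} then gives $|B_{r/4}\cap\{w_{t_1}>0\}|\le Cr^N/\Lambda$. Since $w_{t_1}\le w_\sigma$, we deduce from \eqref{eq:wsup} that $\int_{B_{r/4}}w_{t_1}\le Cr^{N+2s}\delta/\Lambda$.

\step{3}{Conclusion.} Splitting the integral at distance $r/4$ from $x$, we find
\[
E_{\theta r}(x,t_1)\le C\theta^{-N-2s}\Lambda^{-1}\delta+C\theta\delta .
\]
We choose first $\theta$ and then $\Lambda$ to make this at most $\delta/2$. With $\theta$ fixed, $K_{\theta r}(z)-K_r(z)\le Cr(r+|z|)^{-N-2s-1}$. Hence $\ell_{\theta r}(x,t_1)\le\phi_{\theta r}(x,t_1)\le\ell+\Lambda\delta+C\delta$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $x\in B_1$ be a Lebesgue point of $h(T)$. Then, for all $0<r\le1$ and $t\in[-1,T]$,
\[
-m(x,T)\le\phi_r(x,t)+CE_r(x,t)+C_\alpha Mr^\alpha .
\]
\end{lemma}

\begin{proof}
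Let $r_j=\theta^jr$ and $t_0=t$, and write $\ell_j=\ell_{r_j}(x,t_j)$ and $\delta_j=E_{r_j}(x,t_j)+Mr_j^\alpha$. As long as $\ell_j<-\Lambda\delta_j$, Lemma \ref{lem:step} provides $t_{j+1}$ with
\[
\delta_{j+1}\le\tfrac12\delta_j+Mr_{j+1}^\alpha,\qquad\ell_{j+1}\le\ell_j+C\delta_j .
\]
Thus $S:=\sum_j\delta_j\le2E_r(x,t)+C_\alpha Mr^\alpha$ and $\ell_j\le\phi_r(x,t)+CS$. If the process stops at step $j$, then $-m(x,T)\le0\le\ell_j+\Lambda\delta_j$. If it never stops, then \eqref{eq:mean} gives $-m(x,T)\le h(x,T)\le\sup_j(\ell_j+C\delta_j)$. In both cases the claim follows.
\end{proof}

\subsection{The H\"older estimate}

\begin{proof}[Proof of Theorem \ref{thm:one}]
\step{1}{Decay of $E_r$.} We apply Lemma \ref{lem:lower} with $t_0=-1$, where $m=0$. For a.e.\ $x\in B_1$ it gives $\tau$ such that $\phi_0(x,\tau)\le-m(x,T)$. Then Lemma \ref{lem:upper} implies
\begin{equation}\label{eq:hole}
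(K-K_r)*w_\tau(x)\le CE_r(x,\tau)+C_\alpha Mr^\alpha\qquad\text{for }0<r\le1 .
\end{equation}
This is a hole-filling inequality in the sense of Widman \cite{Wid}. To use it, let
\[
Z(r):=\int\frac{w_\tau(x+z)}{|z|^{N+2s}}\,\frac{r}{r+|z|}\dd z .
\]
Comparing kernels, we see that $E_r(x,\tau)\le rZ'(r)\le Z(r)$. The part $|z|\le r$ of $Z(r)$ is bounded by a multiple of the left-hand side of \eqref{eq:hole}, and the rest by a multiple of $E_r(x,\tau)$. So there is $A=A(N,s)$ such that
\[
Z(r)\le AE_r(x,\tau)+C_\alpha Mr^\alpha\le A\,rZ'(r)+C_\alpha Mr^\alpha .
\]
In particular, $Z(1)\le C_\alpha M$. We define $\alpha_0:=\min\{s,1/(2A)\}$. For $\alpha\le\alpha_0$, integrating $(r^{-1/A}Z)'$ from $r$ to $1$ yields $E_r(x,\tau)\le Z(r)\le C_\alpha Mr^\alpha$.

\step{2}{The latent heat.} Let $y\in B_1$ be a Lebesgue point of $h(T)$ with $r:=|x-y|\le1$. By Lemma \ref{lem:upper} at $y$, \eqref{eq:osc} and Step 1),
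\[
-m(y,T)\le\phi_r(x,\tau)+C_\alpha Mr^\alpha\le\phi_0(x,\tau)+C_\alpha Mr^\alpha\le-m(x,T)+C_\alpha Mr^\alpha .
\]
Exchanging $x$ and $y$, we obtain $[m(T)]_\alpha\le C_\alpha M$ in $B_1$. The same bound holds at all earlier times.

\step{3}{The enthalpy.} The bounded function $\tilde m:=u-h$ equals $m$ in $B_3$, and $\partial_th+\LL h=-\LL\tilde m$ for $t>0$. Hence, for $\veps>0$,
\[
\PP_\veps*h(t)=\PP_{t+\veps}*h_0+\int_\veps^{t+\veps}(\partial_\sigma\PP_\sigma)*\tilde m(t+\veps-\sigma)\dd\sigma .
\]
By Step 2), there is $M'$ such that $|\tilde m(y,t)-\tilde m(x,t)|+|h_0(y)-h_0(x)|\le M'|x-y|^\alpha$ for $x\in B_{1/2}$, $y\in\R^N$ and $0\le t\le T$. We now argue as in \cite{VPQR}. The kernel $\partial_\sigma\PP_\sigma$ and its gradient have zero mean, and $\alpha<2s$. By \eqref{eq:heat}, the values of the integrand at $x,x'\in B_{1/2}$ therefore differ by at most
\[
C_\alpha M'\sigma^{\frac\alpha{2s}-1}\min\big\{1,|x-x'|\sigma^{-\frac1{2s}}\big\}.
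\]
The integral of this over $\sigma>0$ is $C_\alpha M'|x-x'|^\alpha$. The same computation applies to $\PP_{t+\veps}*h_0=h_0+\int_0^{t+\veps}(\partial_\sigma\PP_\sigma)*h_0\dd\sigma$. Letting $\veps\to0$, we get a bound for $h(t)$ in $C^\alpha(B_{1/2})$. A covering argument ends the proof.
\end{proof}

\section{The two-phase problem below the critical exponent}\label{sec:sub}

For $s<1/2$ the form of the nonlinearity plays no role.

\begin{theorem}\label{thm:sub}
Assume \eqref{APhi} and $0<s<1/2$. The following estimates hold for all $t>0$, with $C=C(N,s,\alpha)$.
\begin{enumerate}[\rm(a)]
\item \textup{(Conservation of H\"older classes)} If $0<\alpha<1-2s$, then $[h(t)]_\alpha\le C[h_0]_\alpha$.
\item \textup{(Limiting exponent)} If $1-2s<\alpha\le1$, then $[h(t)]_{1-2s}\le C\|h_0\|_{C^\alpha(\R^N)}$.
\end{enumerate}
\end{theorem}

In case (b) and for \eqref{2ph}, the distance between the water and the ice is therefore never smaller than $(L/(C\|h_0\|_{C^\alpha}))^{1/(1-2s)}$. Comparing a solution with its mirror image is a classical way to obtain a modulus of continuity, for instance in the coupling method \cite{LR}. Here the comparison is made in a weighted $L^1$ norm, which is what allows $\Phi$ to be degenerate.

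\begin{proof}
Fix a unit vector $e$, and let $\Pi=\{x\cdot e>0\}$. The function $\psi_r$ in \eqref{eq:bubble} decays like $|x|^{2s-N-1}$, so it is admissible because $s<1/2$. Moreover, $\LL\psi_r\ge0$ in $\Pi$. By Proposition \ref{prop:kato}(b),
\[
t\longmapsto\int_\Pi|h-h^*|(t)\,\psi_r\qquad\text{is nonincreasing.}
\]
The derivative $\partial_eP_r$ of the Poisson kernel is odd with respect to $\partial\Pi$, and $|\partial_eP_r|\le Cr^{-2s}\psi_r$ in $\Pi$. Let $\omega$ be the modulus of continuity of $h_0$. Then
\[
|\partial_eP_r*h(0,t)|\le Cr^{-2s}\int_\Pi|h_0-h_0^*|\,\psi_r\le Cr^{-2s}\int_{\R^N}\frac{|x|\,\omega(2|x|)}{(r+|x|)^{N+2-2s}}\dd x .
\]
The right-hand side is at most $C[h_0]_\alpha r^{\alpha-1}$ in case (a), and at most $C\|h_0\|_{C^\alpha}r^{-2s}$ in case (b). The origin and the direction $e$ were arbitrary. Finally, for bounded $f$ and $0<\beta<1$,
\[
[f]_\beta\le C\sup_{r>0}r^{1-\beta}\|\nabla P_r*f\|_\infty ,
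\]
see \cite[Chapter V, \S4.2]{Stein}. This gives both estimates.
\end{proof}

\section{The two-phase problem at the critical exponent}\label{sec:crit}

The exponent $1-2s$ vanishes at $s=1/2$. Nevertheless, regularity still holds.

\begin{theorem}\label{thm:crit}
Assume \eqref{2ph} and $s=1/2$, and let $h_0$ be bounded and Lipschitz. Then $h$ and $u$ are locally H\"older continuous in $\R^N\times[0,\infty)$, with an exponent that depends only on $N$.
\end{theorem}

In view of Theorem \ref{thm:one}, we must show that the two phases never meet. The danger is a small piece of ice, surrounded by warmer material, which shrinks to a point. We will see that on its way through the scales such a piece would receive an unbounded amount of heat and almost no cooling, so it would melt first.

Our running assumptions are those of the theorem. We assume $N\ge2$, adding a variable if necessary, and we work on a fixed interval $[0,T]$. Constants may depend on $N,L,k_1,k_2,T$ and $h_0$.

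\subsection{Scale invariant estimates}
For $f\in BV_{\rm loc}$ we write $|Df|=\sum_i|\partial_if|$. Proposition \ref{prop:kato}(a) with $\hat h=h(\cdot+\xi,\cdot)$ and $\psi=P_1(x-\cdot)$ gives $P_1*|h(\cdot+\xi,t)-h(\cdot,t)|\le C|\xi|$. So $h(t)\in BV_{\rm loc}$, and we can define
\[
\mu(x,r,t):=P_r*|Dh(t)|(x),\qquad\nu(x,r,t):=P_r*|Du(t)|(x)\le C\mu(x,r,t).
\]
Both are bounded by a constant $C_r$, and by $C$ when $r\ge1$. They change at most by a bounded factor when $r$ is multiplied by a number in $[1/2,2]$. Moreover,
\begin{equation}\label{eq:mu}
r^{-N}|Dh(t)|(B_{4r}(x))+|\partial_r(\eta_r*h)(x,t)|\le C\mu(x,r,t).
\end{equation}

\begin{lemma}\label{lem:pot}
For $x\in\R^N$, $0<r<R$ and $0\le t_1<t_2\le T$,
\begin{equation}\label{eq:pot}
\int_r^R\mu(x,\rho,t_2)\dd\rho+\int_{t_1}^{t_2}\nu(x,r,t)\dd t\le\int_r^R\mu(x,\rho,t_1)\dd\rho+\int_{t_1}^{t_2}\nu(x,R,t)\dd t .
\end{equation}
In particular, for all $x$, $r>0$ and $t\le T$,
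\begin{equation}\label{eq:dini}
\int_0^1\mu(x,\rho,t)\dd\rho\le C,\qquad\int_0^T\nu(x,r,t')\dd t'\le C .
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi_{r,R}:=\int_r^RP_\rho\dd\rho$ is admissible, and $\LL\Psi_{r,R}=P_r-P_R$. We apply Proposition \ref{prop:kato}(a) with $\psi=\Psi_{r,R}(x-\cdot)$ and $\hat h=h(\cdot+\delta e_i,\cdot)$, and divide by $\delta$. For $f=h(t)$ or $f=u(t)$,
\[
\delta^{-1}P_\rho*|f(\cdot+\delta e_i)-f|\to P_\rho*|\partial_if|\qquad\text{as }\delta\to0^+ .
\]
Indeed, one inequality is lower semicontinuity, and the other holds because the difference quotient is an average of translates of $\partial_if$. Dominated convergence and a sum over $i$ give \eqref{eq:pot}. Taking $t_1=0$ and $R=1$ we get \eqref{eq:dini}.
\end{proof}

Thus $\int\nu(x,r,t)\dd t$ controls the amount of $\mu$ that crosses the scale $r$. The next lemma says that crossing many scales requires a large exchange of heat.

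\begin{lemma}\label{lem:flux}
For every $\veps>0$ there are $c_\veps,C_\veps>0$ with the following property. If $0<r<R\le1$ and $\int_{t_1}^{t_2}\nu(0,\rho,t)\dd t\ge\veps$ for all $\rho\in[r,R]$, then
\[
\int_{t_1}^{t_2}K_r*|u|(0,t)\dd t\ge c_\veps\log(R/r)-C_\veps .
\]
\end{lemma}

\begin{proof}
Let $V:=\int_{t_1}^{t_2}|Du(t)|\dd t$. By \eqref{eq:dini}, $P_\rho*V\le C$ for all $\rho$. So the measure $V$ is a function bounded by $C$.

Fix $x$, $e=e_i$ and $0<\rho<\ell$. We use Proposition \ref{prop:kato}(b) with $\Pi=\{y:(y-x)\cdot e>0\}$ and $\psi=-\partial_e\Psi_{\rho,\ell}(\cdot-x)$. In $\Pi$ we have $\psi\ge0$ and $\LL\psi=(|\partial_eP_\rho|-|\partial_eP_\ell|)(\cdot-x)$. We bound $|h-h^*|(y)$ by the variation of $h$ on the segment from $y^*$ to $y$. By Fubini's theorem, $\int_\Pi|h-h^*|\psi\le\Psi_{0,\ell}*|\partial_eh|(x)$. Therefore
\[
\int_{t_1}^{t_2}|\partial_eP_\rho*u(x,t)|\dd t\le\Psi_{0,\ell}*|\partial_eh(t_1)|(x)+\int_{t_1}^{t_2}\big(|\partial_eP_\ell|*|u|\big)(x,t)\dd t .
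\]
We average over $x\in B_\ell$, using $|B_\ell|^{-1}\one_{B_\ell}\le CP_\ell$ and $P_\ell*\Psi_{0,\ell}=\Psi_{\ell,2\ell}$. Then we let $\rho\to0$ and sum over $i$. This gives
\begin{equation}\label{eq:revP}
\fint_{B_\ell}V\le C\int_\ell^{2\ell}\mu(0,\rho,t_1)\dd\rho+C\int_{t_1}^{t_2}\!\!\int\frac{\ell\,|u(y,t)|}{(\ell+|y|)^{N+2}}\dd y\dd t .
\end{equation}

For $A\ge1$ and $\rho\in[r,R]$, the hypothesis implies $\veps\le P_\rho*V(0)\le C/A+CA^N\fint_{B_{A\rho}}V$. Fix $A$ so that $C/A\le\veps/2$. Then the left-hand side of \eqref{eq:revP} is at least $c_\veps$ for all $\ell\in[Ar,AR]$. We integrate over this interval with respect to $\dd\ell/\ell$. The first term on the right contributes at most $CA$, by \eqref{eq:dini}. For the second we use $\int_r^\infty(\ell+|y|)^{-N-2}\dd\ell\le CK_r(y)$.
\end{proof}

\subsection{Control of the cooling}
From now on we fix a point, which we take to be $(0,T^*)$ with $0<T^*<T$. We write $Q_\sigma=B_\sigma\times(T^*-\sigma,T^*+\sigma)$. The next lemma is a weak form of the continuity theorem of \cite{AC}. We include a short proof, valid for all $k_1,k_2$.

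\begin{lemma}\label{lem:dich}
Either $u\ge0$ or $u\le0$ in some $Q_\sigma$, or else
\begin{equation}\label{eq:uzero}
\|u\|_{L^\infty(Q_\sigma)}\to0\qquad\text{as }\sigma\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_\pm=\lim_{\sigma\to0}\|u_\pm\|_{L^\infty(Q_\sigma)}$. If \eqref{eq:uzero} fails, we may assume by symmetry that $\lambda_+>0$. In this proof the constants also depend on $\lambda_+$. By \eqref{eq:subcal},
\[
\lambda_+\le P_{k_1\sigma}*u_+(0,T^*-\sigma),\qquad\lambda_-\le P_{k_2\sigma}*u_-(0,T^*-\sigma).
\]
By the definition of $\lambda_+$, $P_{k_1\sigma}*(u_+-\lambda_+)_+(0,T^*-\sigma)\to0$. With the first inequality, this gives $P_{k_1\sigma}*|u_+-\lambda_+|(0,T^*-\sigma)\to0$. We also have $u_-+|h-L-\lambda_+/k_1|\le C|u_+-\lambda_+|$ pointwise. Hence $\lambda_-=0$, and $\eta_{A\sigma}*h(0,T^*-\sigma)\to L+\lambda_+/k_1$ for each fixed $A\geq1$.

Since $|\partial_t\eta_{A\sigma}*h|\le C/(A\sigma)$, we can fix $A$ so that $\eta_{A\sigma}*u_+(0,t)\ge\lambda_+/2$ for $|t-T^*|\le\sigma$ and all small $\sigma$. Then $K*u_+\ge c/\sigma$ in $Q_\sigma$. Writing $\mathcal H=k_2^{-1}\partial_t+\LL$, Proposition \ref{prop:kato}(c) gives
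\[
\mathcal Hu_-\le-\frac c\sigma\,\one_{Q_\sigma\cap\{u<0\}} .
\]
Let $0\le\chi_\sigma\le1$ be smooth, equal to $0$ in $Q_{\sigma/2}$ and to $1$ outside $Q_\sigma$, with $|\mathcal H\chi_\sigma|\le C/\sigma$. Choose $\veps>0$ small, then $\delta$ such that $u_-\le\veps$ in $Q_\delta$, and then $\sigma\ll\delta$. The barrier $z=\veps\chi_\sigma+\|u\|_\infty\chi_\delta$ satisfies $|\mathcal Hz|\le c/\sigma$, and $u_-\le z$ outside $Q_\sigma$. By Kato's inequality for the linear operator $\mathcal H$, we have $\mathcal H(u_--z)_+\le0$. As $(u_--z)_+$ has compact support, it vanishes. So $u\ge0$ in $Q_{\sigma/2}$.
\end{proof}

We measure the presence of cold material, the heating and the cooling at scale $r$ by
\[
Y(x,r,t):=\eta_r*\zeta(x,t)\quad\text{with}\quad\zeta:=(h-L/2)_-,\qquad F^\pm(x,r,t):=K_r*u_\pm(x,t).
\]
The function $Y$ is continuous for $r>0$, and
\begin{equation}\label{eq:Y}
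|\partial_rY|\le C\mu,\qquad\partial_tY\le CF^--cF^+Y .
\end{equation}
The first inequality holds because $|D\zeta|\le|Dh|$. The second is Proposition \ref{prop:kato}(c) with $\kappa=L/2$ and $\psi=\eta_r(x-\cdot)$. There we use $|\LL\eta_r|\le CK_r$, $\one_{\{\zeta>0\}}\ge c\zeta$, and $K*u_+\ge cF^+(x,r,t)$ in $B_{2r}(x)$.

In general $F^-$ may be of order $1/r$. It stays bounded on the scales where $Y$ is small.

\begin{lemma}\label{lem:cool}
Assume \eqref{eq:uzero}. There is $\veps_0\in(0,L/2)$ such that the following holds for every small enough $R_0>0$. If $|x|\le R_0$, $|t-T^*|\le R_0$, $0<r\le R_0$, and $Y(x,R,t)\le\veps_0$ for all $R\in[r,R_0]$, then
\[
F^-(x,r,t)\le C/R_0 .
\]
\end{lemma}

\begin{proof}
All balls are centred at $x$. The constants do not depend on $\veps_0$ or $R_0$.

\step{1}{Earlier times.} Let $R\in[r,R_0]$, $t'\in[t-R,t]$ and $\lambda\in(0,1)$. By \eqref{eq:mu} and \eqref{eq:dini}, $\fint_{B_R}|h-\eta_{\lambda R}*h|\le C\lambda R\mu(x,R,\cdot)\le C\lambda$ at every time. By the equation, $|\partial_t\eta_{\lambda R}*h|\le C_\lambda R^{-1}P_R*|u|(x,\cdot)$ in $B_R$. Hence
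\[
\fint_{B_R}|h(t)-h(t')|\le C\lambda+C_\lambda\sup_{t-R\le t''\le t}P_R*|u|(x,t'').
\]
By \eqref{eq:uzero}, the supremum tends to zero uniformly as $R_0\to0$. So, for $R_0$ small depending on $\veps_0$, we have $\fint_{B_R}\zeta(t')\le C\veps_0$.

\step{2}{Density of the ice.} Let $\vartheta(R,t'):=|B_R\cap\{u(t')<0\}|/|B_R|$. By Step 1), $\vartheta\le C\veps_0$. If $\veps_0$ is small, $(\zeta(t')-L/4)_+$ vanishes on half of $B_R$, while it is at least $L/4$ where $u<0$. The Sobolev--Poincar\'e inequality and \eqref{eq:mu} give $\vartheta^{1-1/N}\le CR\mu(x,R,t')$. Thus $\vartheta\le C\veps_0^{1/N}R\mu(x,R,t')$.

Let $R_j=2^{-j}R_0$, and let $J$ be the last index with $R_J\ge r$. By \eqref{eq:dini},
\[
\sum_{i=0}^j\vartheta(R_i,t')\le C\veps_0^{1/N}\qquad\text{for }j\le J\text{ and }t'\in[t-R_j,t].
\]

\step{3}{Iteration.} Let $a_j:=R_j^{-1}\sup_{t-R_j\le t'\le t}\|u_-(t')\|_{L^\infty(B_{R_j})}$. For $j\le J$ and $t'\in[t-R_j,t]$, a decomposition into dyadic annuli gives
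\begin{equation}\label{eq:Fsum}
F^-(x,R_j,t')\le\frac C{R_0}+C\sum_{i=0}^j\vartheta(R_i,t')\,a_i\le\frac C{R_0}+C\veps_0^{1/N}\max_{i\le j}a_i .
\end{equation}
On the other hand, $a_0\le C/R_0$, and $a_{j+1}\le CF^-(x,R_j,t-R_j)$ by \eqref{eq:subcal}. If $\veps_0$ is small, we get $a_{j+1}\le C/R_0+\frac12\max_{i\le j}a_i$. So $a_j\le2C/R_0$ for $j\le J$. Since $F^-(x,r,t)\le CF^-(x,R_J,t)$, the lemma follows from \eqref{eq:Fsum}.
\end{proof}

\subsection{Melting at all scales}
By \eqref{eq:mu} and \eqref{eq:dini}, $\eta_r*h(0,T^*)$ has a limit as $r\to0$, and the mean oscillation of $h(T^*)$ on $B_{2r}$ tends to zero. Replacing $h$ by $L-h$ if necessary, we assume that the limit is at least $L/2$. Then $Y(0,r,T^*)\to0$. Assuming \eqref{eq:uzero}, we fix $R_0$ as in Lemma \ref{lem:cool} and so small that
\[
y_0:=\sup_{0<r\le R_0}Y(0,r,T^*)\le\veps_0/8 .
\]
Continuity in time gives a similar bound shortly before $T^*$ at each fixed scale. The heart of the proof is that it holds at all scales at once.

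\begin{proposition}\label{prop:melt}
In this situation, $\sup_{0<r\le R_0}Y(0,r,t)\le\veps_0/4$ for all $t<T^*$ close enough to $T^*$.
\end{proposition}

\begin{proof}
We omit the centre $x=0$ from the notation.

\step{1}{A monotone parameter for the scales.} With $C_0:=\sup_t\nu(R_0,t)$, let
\[
O(r,t):=\int_r^{R_0}\mu(\rho,t)\dd\rho+C_0(T^*-t),\qquad0\le r\le R_0,\quad0\le t<T^* .
\]
By Lemma \ref{lem:pot}, $O$ is bounded, continuous in $r$, and nonincreasing in each variable. Put
\[
p_*:=\lim_{r\downarrow0}\lim_{t\uparrow T^*}O(r,t)\ \le\ p^*:=\lim_{t\uparrow T^*}O(0,t).
\]
The difference $p^*-p_*$ is the amount of $\mu$ that concentrates at the point. We define $y(p_*):=y_0$ and
\[
y(p):=\limsup_{t\uparrow T^*}\ \sup\{Y(r,t):0<r\le R_0,\ O(r,t)<p\}\qquad\text{for }p>p_* .
\]
Every fixed $r>0$ enters this supremum when $t$ is close to $T^*$. So $y\ge y_0$, and $y$ is nondecreasing. By \eqref{eq:Y},
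\[
|Y(r,t)-Y(r',t)|\le C\,|O(r,t)-O(r',t)| .
\]
Together with the continuity of $O$ in $r$, this gives $y(p')\le y(p)+C(p'-p)$ for $p_*<p<p'$. Keeping $r'$ fixed, letting $t\uparrow T^*$, and then $r'\downarrow0$, it also gives $y(p)\le y_0+C(p-p_*)$. Hence $y$ is continuous on $[p_*,\infty)$.

\step{2}{The continuation claim.} We claim that
\begin{equation}\label{eq:claim}
p_*<p<p'<p^*\quad\text{and}\quad y(p')<\veps_0\qquad\Longrightarrow\qquad y(p)=y_0 .
\end{equation}
Assume this for a moment. Since $y$ is continuous and $y(p_*)=y_0<\veps_0$, it follows that $y=y_0$ on $[p_*,p^*]$. So $y(p)<\veps_0/4$ for some $p>p^*$. For $t$ close to $T^*$ we have $O(r,t)\le O(0,t)<p$ for all $r$, and the proposition follows.

To prove \eqref{eq:claim}, take $t_n\uparrow T^*$ and $r_n$ with $O(r_n,t_n)<p$ and $Y(r_n,t_n)\to y(p)$. If a subsequence of $r_n$ has a positive limit, then $y(p)\le y_0$ by the continuity of $Y$. So we assume $r_n\to0$, and we show that then $Y(r_n,t_n)\to0$.

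\step{3}{The cooling is negligible.} Fix $A>1$, and let
\[
\tau_n:=\inf\{t\geq0:O(Ar_n,t)<p'\}\le t_n,\qquad\tau_n':=\tau_n-r_n^2 .
\]
For fixed $t<T^*$ we have $O(Ar_n,t)\to O(0,t)\ge p^*>p'$. Thus $\tau_n\to T^*$. For $t\in(\tau_n,t_n]$ and $R\in[Ar_n,R_0]$ we have $O(R,t)<p'$, and so $Y(R,t)\le\veps_0$ if $n$ is large. Lemma \ref{lem:cool} gives
\[
F^-(r_n,t)\le A^{N+1}F^-(Ar_n,t)\le CA^{N+1}/R_0\qquad\text{for }t\in(\tau_n,t_n].
\]
On $[\tau_n',\tau_n]$ we use the trivial bound $F^-(r_n,t)\le C/r_n$. Altogether, $\int_{\tau_n'}^{t_n}F^-(r_n,t)\dd t\to0$.

\step{4}{The heating is large.} For $\rho\in[r_n,Ar_n]$ we have $O(\rho,\tau_n')\ge p'$ and $O(\rho,t_n)<p$. Moreover, $O(0,t_n)$ and $O(0,\tau_n')$ both tend to $p^*$. Using \eqref{eq:pot} with $R=\rho$ and $r\to0$, we get for large $n$
\[
\int_{\tau_n'}^{t_n}\nu(\rho,t)\dd t\ge\big[O(0,t_n)-O(\rho,t_n)\big]-\big[O(0,\tau_n')-O(\rho,\tau_n')\big]\ge\frac{p'-p}2=:\veps .
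\]
By Lemma \ref{lem:flux} and Step 3),
\[
\liminf_{n\to\infty}\int_{\tau_n'}^{t_n}F^+(r_n,t)\dd t\ge c_\veps\log A-C_\veps .
\]

\step{5}{Conclusion.} Integrating the second inequality in \eqref{eq:Y}, we obtain
\[
Y(r_n,t_n)\le C\exp\Big(-c\int_{\tau_n'}^{t_n}F^+(r_n,t)\dd t\Big)+C\int_{\tau_n'}^{t_n}F^-(r_n,t)\dd t .
\]
We let $n\to\infty$ and then $A\to\infty$. Since $\veps$ does not depend on $A$, we get $Y(r_n,t_n)\to0$. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Fix a point in space, say the origin, and let $\alpha_0$ be as in Theorem \ref{thm:one}. Let $T^*$ be the supremum of the times $t\geq0$ such that $\sup_{0\le t'\le t}\|h(t')\|_{C^{\alpha_0}(B_\delta)}<\infty$ for some $\delta>0$. By Remark \ref{rem:time}, it is enough to prove that $T^*=\infty$.

Suppose that $T^*<\infty$, and take $T=T^*+1$. We will show that $u$ has one sign in a neighbourhood of $(0,T^*)$ in $\R^N\times[0,\infty)$. Then Theorem \ref{thm:one} applies in a small ball, starting slightly before $T^*$ (or at time $0$ if $T^*=0$). It extends the H\"older bound beyond $T^*$, which is a contradiction.

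\step{1}{The case $T^*=0$.} By \eqref{eq:mu} and \eqref{eq:pot}, $\|h(t)-\eta_R*h(t)\|_\infty\le CR+C_Rt$. Also $\|\eta_R*(h(t)-h_0)\|_\infty\le Ct/R$. So $h(t)\to h_0$ uniformly as $t\to0$. Hence the oscillation of $h$ near $(0,0)$ is less than $L$, and $u$ has one sign there.

\step{2}{The case $T^*>0$.} By Lemma \ref{lem:dich} we may assume \eqref{eq:uzero}, and we normalize as in Proposition \ref{prop:melt}. Let $\sigma\in(0,R_0)$ be small. There is $t_1\in(T^*-\sigma,T^*)$ with $Y(0,r,t_1)\le\veps_0/4$ for all $r\le R_0$. As $h(t_1)$ is continuous near the origin, $Y(x,r,t_1)$ extends continuously to $r=0$ for small $x$. So there is $\delta\in(0,R_0)$ such that
\[
Y(x,r,t_1)\le\veps_0/2\qquad\text{for }|x|\le\delta\text{ and }0<r\le R_0 .
\]
Fix such $x$ and $r$, and consider the continuous function $t\mapsto\max_{r\le R\le R_0}Y(x,R,t)$ on $[t_1,T^*+\sigma]$. As long as it is at most $\veps_0$, it grows at a rate of at most $C/R_0$, by \eqref{eq:Y} and Lemma \ref{lem:cool}. We take $\sigma$ with $2C\sigma/R_0<\veps_0/2$, so that it never reaches $\veps_0$. Letting $r\to0$, we get $\zeta\le\veps_0<L/2$ a.e.\ in $B_\delta\times(t_1,T^*+\sigma)$. Therefore $h>0$ and $u\ge0$ in this set.
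\end{proof}

\section{Formation of a sharp interface}\label{sec:super}

In this section $N=1$ and $k_1=k_2=1$. The examples extend to any dimension by adding variables. We subtract $L/2$ from the enthalpy, so that \eqref{2ph} becomes the odd function
\begin{equation}\label{eq:odd}
\Phi(h)=\sign(h)\,(|h|-L/2)_+ .
\end{equation}
If $g$ is bounded, odd, and nonnegative for $x>0$, then so is $\PP_t*g$. Hence
\begin{equation}\label{eq:stat}
\tfrac L2\sign(x)+\PP_t*g(x)
\end{equation}
is a solution, with a stationary sharp interface at $x=0$. For $g$ a multiple of $\sign(x)$, this is the antisymmetric selfsimilar solution found in \cite{dTEV2}. There the jump is already present in the data. We now show that for $s>1/2$ smooth solutions reach the family \eqref{eq:stat} in finite time.

\begin{theorem}\label{thm:super}
Assume \eqref{eq:odd} and $1/2<s<1$. Let $h_0$ be bounded, odd and nondecreasing, with $H:=h_0(+\infty)>L/2$. Then there is $t_1<\infty$ such that
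\[
h(x,t)=\tfrac L2\sign(x)+\PP_{t-t_1}*u(t_1)(x)\qquad\text{for all }t>t_1 .
\]
In particular, however smooth $h_0$ is, the enthalpy has a jump of size $L$ at $x=0$ for all $t>t_1$.
\end{theorem}

\begin{proof}
\step{1}{Preliminary bounds.} Let $U:=H-L/2$. By uniqueness and comparison, $h(t)$ is odd and nondecreasing, and $|h|\le H$. We apply Proposition \ref{prop:kato}(d) to $h$ and to \eqref{eq:stat} with $g=U\sign(x)$. This gives
\begin{equation}\label{eq:lin}
0\le u(x,t)\le CU\,x\,t^{-\frac1{2s}}\qquad\text{for }x>0 .
\end{equation}
It is enough to find $t_1$ with $h(0^+,t_1)\ge L/2$. Indeed, then $h(t_1)=\frac L2\sign(x)+u(t_1)$, and the formula follows from \eqref{eq:stat} and uniqueness. We assume by contradiction that $h(0^+,t)<L/2$ for all $t$. Then each $u(t)$ vanishes near $x=0$.

\step{2}{A weighted moment.} Let $\psi_r(x)=x(r^2+x^2)^{s-3/2}$ be as in \eqref{eq:bubble}, and put
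\[
S_r(t):=\int_0^\infty u(x,t)\,\LL\psi_r(x)\dd x\ge0 .
\]
For $0<r<R$ the difference $\psi_r-\psi_R$ is admissible. Testing the equation with it, we get
\begin{equation}\label{eq:mom}
\int_0^\infty\big(h_0-h(T)\big)(\psi_r-\psi_R)\dd x=\int_0^T\big(S_r(t)-S_R(t)\big)\dd t\le\int_0^TS_r(t)\dd t .
\end{equation}
As $u(t)$ vanishes near the origin, \eqref{eq:bubble} shows that $S_r(t)\to0$ as $r\to0$. The integral $\int_0^\infty x\,\LL\psi_r\dd x$ is finite and independent of $r$, so \eqref{eq:lin} gives $S_r(t)\le CUt^{-1/(2s)}$. Because $s>1/2$, this bound is integrable near $t=0$, and $\psi_0(x)=x^{2s-2}$ is integrable near $x=0$. Letting $r\to0$ in \eqref{eq:mom}, we obtain
\[
\int_0^\infty\big(H-h(T)\big)(\psi_0-\psi_R)\dd x\le\int_0^\infty(H-h_0)(\psi_0-\psi_R)\dd x .
\]

\step{3}{Conclusion.} Take $R=cT^{1/(2s)}$ with $c$ small. By \eqref{eq:lin}, $H-h(T)\ge U-u(T)\ge U/2$ on $(0,R)$. After rescaling, the last inequality gives
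\[
\frac U2\int_0^1(\psi_0-\psi_1)\dd x\le\int_0^\infty\big(H-h_0(Rx)\big)(\psi_0-\psi_1)(x)\dd x .
\]
The left-hand side is a positive constant. The right-hand side tends to zero as $T\to\infty$, by dominated convergence. This is a contradiction.
\end{proof}

For $s<1/2$, the same moment shows that the exponent $1-2s$ cannot be raised in an estimate that is uniform in $\Phi$.

\begin{proposition}[Optimality in Theorem \ref{thm:sub}]
Let $0<s<1/2$, and let $h_0\not\equiv0$ be smooth, odd and nondecreasing, with $|h_0|\le1$ and $h_0'\le1$. Let $h_L$ be the solution corresponding to \eqref{eq:odd}. Then there is $T>0$ such that $[h_L(T)]_\beta\to\infty$ as $L\to0$, for every $\beta\in(1-2s,1]$.
\end{proposition}

\begin{proof}
Odd comparison with \eqref{eq:stat} gives $0\le h_L\le L/2+\PP_t*h_0$ for $x>0$. So the temperature lies between $0$ and $x$, and $S_r\le C$. By Theorem \ref{thm:sub}, $h_L(t)$ is continuous and vanishes at $x=0$. Hence the temperature vanishes near that point, and $S_r(t)\to0$ as $r\to0$. Now $\psi_r$ itself is admissible. Testing with it and letting $r\to0$, we get
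\[
\int_0^\infty h_L(x,T)\,x^{2s-2}\dd x=\int_0^\infty h_0(x)\,x^{2s-2}\dd x=:I\in(0,\infty).
\]
Since $\PP_T*h_0\le\min\{1,CxT^{-1/(2s)}\}$, we can fix $T$ such that $\int_0^\infty(\PP_T*h_0)\,x^{2s-2}\dd x\le I/2$. If $[h_L(T)]_\beta\le A$ along a sequence $L\to0$, then
\[
\frac I2\le\int_0^\infty\min\{Ax^\beta,L/2\}\,x^{2s-2}\dd x\to0 ,
\]
which is impossible.
\end{proof}

\section{Comments and open problems}

\noindent$\bullet$ If $s<1/4$, then $1-2s>2s$. For bounded Lipschitz data, Theorem \ref{thm:sub} and Remark \ref{rem:time} then show that $\FL u$ is bounded and continuous. So the equation holds pointwise everywhere, including the free boundaries.

\smallskip
\noindent$\bullet$ We do not know the best H\"older exponent for a fixed latent heat. The exponent $\alpha_0$ of Theorem \ref{thm:one} must degenerate as $s\to1$. Indeed, by \cite{LV}, for $s>1/2$ the one-phase selfsimilar enthalpy is no better than $C^{2-2s}$ at its free boundary.

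\smallskip
\noindent$\bullet$ The proof of Theorem \ref{thm:crit} is by contradiction and gives no explicit bound. It would be interesting to know how fast the mushy region can become thin when $s=1/2$.

\smallskip
\noindent$\bullet$ The examples of Theorem \ref{thm:super} use antisymmetry, and hence equal conductivities. For $s>1/2$, it is open whether sharp interfaces form for an open set of data, and whether the two-phase temperature is always H\"older continuous for Lipschitz data. The smoothness of the two free boundaries has not been addressed here.

\begin{thebibliography}{99}

\bibitem{AC} I.~Athanasopoulos and L.~A.~Caffarelli. Continuity of the temperature in boundary heat control problems. {\em Adv. Math.}, 224:293--315, 2010.

\bibitem{ACM} I.~Athanasopoulos, L.~Caffarelli, and E.~Milakis. The two-phase Stefan problem with anomalous diffusion. {\em Adv. Math.}, 406:108527, 2022.

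\bibitem{BG} R.~M.~Blumenthal and R.~K.~Getoor. Some theorems on stable processes. {\em Trans. Amer. Math. Soc.}, 95:263--273, 1960.

\bibitem{BCQ} C.~Br\"andle, E.~Chasseigne, and F.~Quir\'os. Phase transitions with midrange interactions: a nonlocal Stefan model. {\em SIAM J. Math. Anal.}, 44:3071--3100, 2012.

\bibitem{CE} L.~A.~Caffarelli and L.~C.~Evans. Continuity of the temperature in the two-phase Stefan problem. {\em Arch. Rational Mech. Anal.}, 81:199--220, 1983.

\bibitem{CF} L.~Caffarelli and A.~Figalli. Regularity of solutions to the parabolic fractional obstacle problem. {\em J. Reine Angew. Math.}, 680:191--233, 2013.

\bibitem{CKKN} R.~Chu, I.~Kim, Y.-H.~Kim, and K.~Nam. The nonlocal Stefan problem via a martingale transport. arXiv:2310.04640.

\bibitem{dTEV2} F.~del Teso, J.~Endal, and J.~L.~V\'azquez. On the two-phase fractional Stefan problem. {\em Adv. Nonlinear Stud.}, 20:437--458, 2020.

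\bibitem{dTEV1} F.~del Teso, J.~Endal, and J.~L.~V\'azquez. The one-phase fractional Stefan problem. {\em Math. Models Methods Appl. Sci.}, 31:83--131, 2021.

\bibitem{Duv} G.~Duvaut. R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e). {\em C. R. Acad. Sci. Paris S\'er. A}, 276:1461--1463, 1973.

\bibitem{DKK} B.~Dyda, A.~Kuznetsov, and M.~Kwa\'snicki. Fractional Laplace operator and Meijer G-function. {\em Constr. Approx.}, 45:427--448, 2017.

\bibitem{EJ} J.~Endal and E.~R.~Jakobsen. $L^1$ contraction for bounded (nonintegrable) solutions of degenerate parabolic equations. {\em SIAM J. Math. Anal.}, 46:3957--3982, 2014.

\bibitem{GMP} G.~Grillo, M.~Muratori, and F.~Punzo. Uniqueness of very weak solutions for a fractional filtration equation. {\em Adv. Math.}, 365:107041, 2020.

\bibitem{JW} S.~Jarohs and T.~Weth. Symmetry via antisymmetric maximum principles in nonlocal problems of variable order. {\em Ann. Mat. Pura Appl.}, 195:273--291, 2016.

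\bibitem{KLP} K.~Kim, H.-S.~Lee, and H.~Prasad. Logarithmic continuity for the nonlocal degenerate two-phase Stefan problem. arXiv:2504.17383.

\bibitem{Lieb} E.~H.~Lieb. Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities. {\em Ann. of Math.}, 118:349--374, 1983.

\bibitem{LR} T.~Lindvall and L.~C.~G.~Rogers. Coupling of multidimensional diffusions by reflection. {\em Ann. Probab.}, 14:860--872, 1986.

\bibitem{LV} M.~Llorca and J.~L.~V\'azquez. The fractional Stefan problem: global regularity of the bounded selfsimilar solution. arXiv:2512.17725.

\bibitem{RT} X.~Ros-Oton and C.~Torres-Latorre. Optimal regularity for supercritical parabolic obstacle problems. {\em Comm. Pure Appl. Math.}, 77:1724--1765, 2024.

\bibitem{Stein} E.~M.~Stein. {\em Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{VPQR} J.~L.~V\'azquez, A.~de Pablo, F.~Quir\'os, and A.~Rodr\'iguez. Classical solutions and higher regularity for nonlinear fractional diffusion equations. {\em J. Eur. Math. Soc.}, 19:1949--1975, 2017.

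\bibitem{Wid} K.-O.~Widman. H\"older continuity of solutions of elliptic systems. {\em Manuscripta Math.}, 5:299--308, 1971.

\end{thebibliography}

\end{document}
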